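\documentclass[a4paper,11pt,notitlepage]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}

\newtheorem{dfn}{Definition}[subsection]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{rem}[dfn]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{{\cal K}}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\LEW}{\mathrm{LEW}}
\newcommand{\Esc}{\mathrm{Esc}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{\bf {\large A short proof of the dimension formula for the scaling limit \\ of loop-erased random walk in three dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\beta$ be the growth exponent of loop-erased random walk in $\Z^3$. Shiraishi proved that the scaling limit has Hausdorff dimension $\beta$ almost surely, by establishing a lower bound that matches an earlier upper bound of Sapozhnikov and Shiraishi. We give a short proof of this lower bound. It uses Wilson's algorithm, three textbook estimates for simple random walk, and the inequality $\beta>1$. It needs no separation lemma and no earlier estimate on escape probabilities or on the tails of the length.
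\end{abstract}

\section{Introduction}
\subsection{Introduction}
Erasing the loops of a random walk in the order in which they are formed produces a simple path, Lawler's loop-erased random walk (LERW) \cite{Law80}. This article concerns the size of its scaling limit in three dimensions.

Run a simple random walk on $\Z^3$ from the origin until it leaves the ball of radius $n$. Let $\gamma^n$ be its loop-erasure, let $M_n$ be the number of steps of $\gamma^n$, and put $\LEW_n=n^{-1}\gamma^n$. Kozma \cite{Koz} proved that $\LEW_{2^j}$ converges in law, for the Hausdorff distance, to a random compact set $\K$. A new proof of convergence was recently given in \cite{CLS}. Shiraishi \cite{Shi18} proved that the growth exponent
\begin{equation}\label{beta}
\beta=\lim_{n\to\infty}\frac{\log E(M_n)}{\log n}
\end{equation}
exists, and Lawler's bounds \cite{Law99} place it in $(1,\frac53]$. Sapozhnikov and Shiraishi \cite{SS} showed that $\dimH(\K)\le\beta$ almost surely. The reverse inequality was obtained in \cite{Shi19}, which thus proved the following theorem.

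\begin{thm}\label{main}
In three dimensions, $\dimH(\K)=\beta$ almost surely.
\end{thm}

We give a new proof. As in \cite{Shi19}, the upper bound is quoted from \cite{SS} and the task is to prove the lower bound. Section \ref{limit} states exactly what we use from the works above. No result of \cite{Shi19} is used.

Much finer results are now known, including convergence in the natural parametrization \cite{LS}, and sharp one-point and two-point estimates and the existence of the Minkowski content \cite{HLS}. They build on \cite{Shi18} and \cite{Shi19}, and they play no role here.

\subsection{Some words about the proof}
The proof in \cite{Shi19} has two long parts. The first is an up-to-constants bound on the probability that $\K$ meets two small boxes. The second repeats that analysis for walks conditioned to avoid a given path, in order to pass from positive probability to probability one. Both rest on a separation lemma for a random walk and a LERW conditioned not to meet, and on the resulting multiplicativity of escape probabilities.

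We work instead with the counting measure on $\gamma^n$ and with a single escape probability $e(r)$. The main tool is a one-sided comparison between the beginning of a LERW in an arbitrary domain and the beginning of the infinite LERW (Lemma \ref{compare}). Thanks to transience, it takes only a few lines to prove. The argument then has three steps.

\begin{itemize}
\item[(i)] \emph{No small ball carries too much mass.} Wilson's algorithm and the comparison give a $k$-point bound by a one-line recursion, and hence bound all moments of the number of points in a ball. We never estimate the probability that the ball is hit, because a high moment pays for a union bound over all balls. This is why multiplicativity is not needed. The only regularity of $e$ that we use holds by definition at \emph{good scales}, the record times of $R^{2-b}e(R)$ for a fixed $b\in(1,\beta)$.

\item[(ii)] \emph{The expected mass is at least of order $R^2e(R)$.} This is where a separation lemma normally enters. Time reversal and the martingale $|S(t)|^2-t$ give the bound at a smaller radius $\delta R$, up to an error caused by returns of the LERW to that scale. At a good scale the relative error is $O(\delta^{b-1})$, which is small because $b>1$.

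\item[(iii)] \emph{The mass is large with high probability.} We reveal $\gamma^n$ backwards, from the boundary towards the origin. The unexplored domain then always contains a ball about the origin, so the same comparison gives a fresh chance of success at each of many good scales. No estimate near the tip of a conditioned walk is required.
\end{itemize}

Several ingredients have precedents. Lemma \ref{compare} is a one-sided version of Propositions 4.2 and 4.4 of Masson \cite{Mas}, and step (iii) is related to the approximate independence of the two ends of a LERW proved there. Proposition \ref{kpoint} is a variant, with a different proof, of the $k$-point bounds of Barlow and Masson \cite[Section 5]{BM} and Shiraishi \cite[Section 8]{Shi18}. Those two papers also prove lower tail bounds for $M_n$, by an outward iteration. Absorbing a return probability by means of an exponent smaller than one is a device that appears in \cite[Section 2.2]{Shi19}. Counting record times is the idea of Pliss's lemma \cite{Pli}. Finally, passing from high moments to uniform bounds on an occupation measure is standard; see \cite{Zhan} for a recent use for SLE.

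\subsection{Structure of the paper}
Section 2 recalls the basic properties of LERW, proves the comparison lemma and defines $e(r)$. Step (i) is carried out in Section 3, and steps (ii) and (iii) in Section 4. Section 5 passes to the limit and proves Theorem \ref{main}.

\subsection{Notation}
For $z\in\R^3$ and $r\ge0$ let $B(z,r)=\{x\in\Z^3 : |x-z|<r\}$. We put $B(r)=B(0,r)$ and $B(\infty)=\Z^3$. The outer vertex boundary of $A\subset\Z^3$ is $\partial A$, and its cardinality is $\#A$. A path is often identified with its set of vertices. For a path $\lambda$ and an integer $r\ge0$, we let $\xi_r(\lambda)$ be $\lambda$ stopped at its first point outside $B(\lambda(0),r)$, or all of $\lambda$ if there is no such point. Thus $\xi_r(\lambda)\subset B(\lambda(0),r+1)$, and $\xi_0(\lambda)$ is a single point.

Under $P^x$, with expectation $E^x$, the process $S$ is a simple random walk from $x$, independent of everything else. We write
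\[
T_A=\inf\{t\ge0 : S(t)\in A\},\qquad T_A^+=\inf\{t\ge1 : S(t)\in A\},\qquad \tau_{x,r}=T_{B(x,r)^c},\qquad \tau_r=\tau_{0,r}.
\]
If $T_A=\infty$, then $S[0,T_A]$ is the whole path and events of the form $\{S(T_A)\in Y\}$ do not occur. Let $G(x,y;A)$ be the expected number of visits to $y$ before $T_A$ under $P^x$, and let $G(x,y)=G(x,y;\emptyset)$.

The letters $c,C$ denote positive constants whose values can vary. From Section \ref{moments} on they may depend on the exponent $b$ fixed there.

\section{Loop-erased random walk}
This section lists the results that we quote and proves the comparison lemma.

\subsection{Basic properties}
We need three estimates for simple random walk on $\Z^3$. The first two are
\begin{align}
G(x,y)&\le \frac{C}{1+|x-y|},\label{green}\\
P^z\big(T_{B(r)}<\infty\big)&\le \frac{C_0\, r}{|z|}\qquad (r\ge1,\ z\ne0);\label{hit}
\end{align}
see \cite[Theorem 4.3.1 and Proposition 6.4.2]{LL}. The third combines the difference estimate with the Harnack inequality \cite[Theorems 6.3.8 and 6.3.9]{LL}: if $h\ge0$ is harmonic in $B(R)$, then
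\begin{equation}\label{harnack}
h(z)\le \big(1+C|z|/R\big)\,h(0)\qquad(|z|\le R/4).
\end{equation}
Throughout, $\kappa=4\max\{1,C_0\}$.

Let $\lambda$ be a finite path, or an infinite path that visits each point finitely often. Let $s_0$ be the time of its last visit to $\lambda(0)$ and, until the path ends, let $s_{i+1}$ be the time of its last visit to $\lambda(s_i+1)$. The loop-erasure is $\LE(\lambda)=[\lambda(s_0),\lambda(s_1),\dots]$. For $1\le n\le\infty$ and $x\in B(n)$, let $\gamma_x^n$ have the law of $\LE(S[0,\tau_n])$ under $P^x$, and put $\gamma^n=\gamma^n_0$. Loop-erasure preserves chronological order, so \eqref{hit} gives
\begin{equation}\label{return}
P\big(\gamma^n\text{ visits $B(r)$ after leaving $B(R)$}\big)\le C_0\, r/R\qquad(1\le r\le R).
\end{equation}

Next we recall the law of an initial segment (see \cite[Chapter 9]{LL}). Let $\eta=[\eta(0),\dots,\eta(k)]$ be a simple path from $x$ to $v$ that avoids $A$. Suppose that $\LE(S[0,T_A])$ begins with $\eta$, and let $S'$ be the part of $S[0,T_A]$ from its last visit to $v$ onwards. Then the rest of the loop-erasure is $\LE(S')$. Cutting the walk at the times $s_0,\dots,s_k$ shows that, for any measurable set ${\cal E}$ of paths,
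\begin{equation}\label{decomp}
P^x\big(\LE(S[0,T_A])\text{ begins with }\eta,\ S'\in{\cal E}\big)
=w_A(\eta)\,P^v\big(S[1,T_A]\cap\eta=\emptyset,\ S[0,T_A]\in{\cal E}\big),
\end{equation}
where
\[
w_A(\eta)=6^{-k}\prod_{j=0}^kG\big(\eta(j),\eta(j);A\cup\eta[0,j-1]\big)\le w_\emptyset(\eta).
\]

For fixed $n$ we couple the paths $\gamma_x^n$, $x\in B(n)$, as the branches of a uniform spanning tree. If $n<\infty$, they are the branches to the boundary in the wired tree of $B(n)$. If $n=\infty$, they are the branches to infinity in the tree of $\Z^3$, which has one end \cite{Pem}. Wilson's algorithm (\cite{Wil}, and \cite[Theorem 5.1]{BLPS} for $n=\infty$), run first from $y$ and then from $x$, gives the following.

\begin{lem}\label{wilson}
Let $x,y\in B(n)$. If $y\in\gamma_x^n$, then $\gamma_x^n$ consists of a path $\lambda$ from $x$ to $y$ followed by $\gamma_y^n$. With $A=\gamma_y^n\cup B(n)^c$, we have for every function $F\ge0$ on paths
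\[
E\big[F(\lambda)\,;\,y\in\gamma_x^n\ \big|\ \gamma_y^n\big]=E^x\big[F\big(\LE(S[0,T_A])\big)\,;\,S(T_A)=y\big].
\]
\end{lem}

We now prove the comparison lemma. Note that $A$ is allowed to come arbitrarily close to $x$.

\begin{lem}\label{compare}
Let $x\in\Z^3$ and $s>0$, and let $r$ be an integer with $0\le r\le s/\kappa$. Let $A\subset\Z^3$ and $Y\subset A\setminus B(x,s)$. Then for every function $F\ge0$ on paths,
\[
E^x\big[F\big(\xi_r(\LE(S[0,T_A]))\big)\,;\,S(T_A)\in Y\big]
\le\Big(1+\frac{\kappa r}{s}\Big)\,E\big[F(\xi_r(\gamma_x^\infty))\big]\max_{z\in\partial B(x,s)}P^z\big(S(T_A)\in Y\big).
\]
\end{lem}

\begin{proof}
Call the maximum $H$. On $\{S(T_A)\in Y\}$ we have $\tau_{x,s}\le T_A$, so the case $r=0$ is the strong Markov property. Let $r\ge1$, and let $\eta$ be a possible value of $\xi_r(\LE(S[0,T_A]))$ on this event. Then $\eta$ ends at its first point $v$ outside $B(x,r)$, lies in $B(x,2r)$, and avoids $A$. Put $q=P^v(\tau_{x,s}<T_\eta^+)$. The strong Markov property at $\tau_{x,s}$ and \eqref{hit} give
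\[
P^v\big(S[1,T_A]\cap\eta=\emptyset,\ S(T_A)\in Y\big)\le qH,
\qquad
P^v\big(T_\eta^+=\infty\big)\ge q\Big(1-\frac{2C_0r}{s}\Big)\ge\frac{q}{1+\kappa r/s}.
\]
Apply \eqref{decomp} once with $A$ and once with $\emptyset$, and use $w_A\le w_\emptyset$. This yields
\[
P^x\big(\xi_r(\LE(S[0,T_A]))=\eta,\ S(T_A)\in Y\big)\le w_\emptyset(\eta)\,qH\le\Big(1+\frac{\kappa r}{s}\Big)P\big(\xi_r(\gamma_x^\infty)=\eta\big)\,H.
\]
Multiply by $F(\eta)$ and sum over $\eta$.
\end{proof}

\subsection{Escape probabilities}
\begin{dfn}
For a path $\lambda$ starting at $y$ and an integer $r\ge0$, let
\[
\Esc_r(\lambda)=P^y\big(\tau_{y,r}<T_\lambda^+\big),\qquad f_r(\lambda)=\Esc_r\big(\xi_r(\lambda)\big),\qquad e(r)=E\big[f_r(\gamma^\infty)\big].
\]
\end{dfn}

Both $f_r(\lambda)$ and $e(r)$ are nonincreasing in $r$. Moreover $f_0=1$, $e(0)=1$ and $e(1)=\frac56$. We assume nothing else about $e$.

Escape probabilities enter through time reversal. For $y\in A$ and $z\in\Z^3$, reversing the paths from $z$ that first meet $A$ at $y$ gives
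\begin{equation}\label{reverse}
P^z\big(S(T_A)=y\big)=E^y\big[\#\{0\le t<T_A^+ : S(t)=z\}\big].
\end{equation}

\subsection{The scaling limit and the growth exponent}\label{limit}
The following three results are also the starting point of \cite{Shi19}.
\begin{itemize}
\item[(A)] \cite{Koz} As $j\to\infty$, the set $\LEW_{2^j}$ converges in law to $\K$ in the space of nonempty compact subsets of $\R^3$ with the Hausdorff distance.
\item[(B)] \cite{Shi18,Law99} The limit \eqref{beta} exists, and $1<\beta\le\frac53$.
\item[(C)] \cite[Theorem 1.4]{SS} Almost surely, $\dimH(\K)\le\beta$.
\end{itemize}

\section{The number of points in a small ball}
In this section we bound the $k$-point function of $\gamma^n$ in terms of $e$. We then introduce good scales and sum the bound over a ball.

\subsection{Probability of visiting $k$ points}
Fix $1\le n\le\infty$ and write $\gamma_x=\gamma_x^n$. The next lemma is the inductive step.

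\begin{lem}\label{step}
Let $x\ne y$ be points of $B(n)$, let $\ell=|x-y|$, and let $r,r'$ be integers in $[0,\ell/(2\kappa)]$. Then
\[
E\big[f_r(\gamma_x)\,;\,y\in\gamma_x\ \big|\ \gamma_y\big]\le \frac{C}{\ell}\,e(r)\,f_{r'}(\gamma_y).
\]
\end{lem}

\begin{proof}
Let $A=\gamma_y\cup B(n)^c$. If $y\in\gamma_x$, then $\xi_r(\gamma_x)$ is determined by the part of $\gamma_x$ up to $y$. By Lemma \ref{wilson}, and Lemma \ref{compare} with $s=\ell/2$ and $Y=\{y\}$, the left side is at most
\[
2e(r)\max_{z\in\partial B(x,\ell/2)}P^z\big(S(T_A)=y\big).
\]
Such a point $z$ satisfies $|z-y|>\ell/2-1$, so it lies outside $B(y,r')$. Hence the walk in \eqref{reverse} contributes only if $\tau_{y,r'}<T_A^+$, and only from time $\tau_{y,r'}$ on. This event has probability at most $f_{r'}(\gamma_y)$. At time $\tau_{y,r'}$ the walk is at distance at least $\ell/4-2$ from $z$, so by \eqref{green} it then makes at most $C/\ell$ visits to $z$ on average. Thus $P^z(S(T_A)=y)\le Cf_{r'}(\gamma_y)/\ell$.
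\end{proof}

\begin{prop}\label{kpoint}
Let $x_0=0,x_1,\dots,x_k$ be distinct points of $B(n)$. Put $\ell_{k+1}=n-|x_k|$ and, for $1\le i\le k$, put $\ell_i=|x_i-x_{i-1}|$ and $r_i=\lfloor(\ell_i\wedge\ell_{i+1})/(2\kappa)\rfloor$. Then
\[
P\big(\gamma^n\text{ visits }x_1,\dots,x_k\text{ in this order}\big)\le C^k\prod_{i=1}^k\frac{e(r_i)}{\ell_i}.
\]
\end{prop}

\begin{proof}
Let $V_i$ be the event that $\gamma_{x_i}$ visits $x_{i+1},\dots,x_k$ in this order, so that $V_k$ is certain. Put $r_0=0$ and $u_i=E[f_{r_i}(\gamma_{x_i});V_i]$. We have to bound $u_0$. The event $V_i$ is determined by $\gamma_{x_i}$, and $V_{i-1}=\{x_i\in\gamma_{x_{i-1}}\}\cap V_i$. Lemma \ref{step} therefore gives
\[
u_{i-1}\le\frac{C\,e(r_{i-1})}{\ell_i}\,u_i\qquad(1\le i\le k).
\]
Finally, $u_k\le2e(r_k)$. For $n=\infty$ this holds by the definition of $e$. For $n<\infty$ it is Lemma \ref{compare} with $A=Y=B(n)^c$ and $s=\ell_{k+1}$.
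\end{proof}

\subsection{Good scales and moment estimates}\label{moments}
From now on we fix $b\in(1,\beta)$ and put
\[
a=2-b\in(0,1),\qquad m(R)=R^2e(R).
\]

\begin{dfn}
A number $R\in\{1,2,4,\dots\}$ is a \emph{good scale} if $r^ae(r)\le R^ae(R)$ for all $r\in\{1,2,4,\dots,R\}$.
\end{dfn}

The following lemma is the only place in the proof of the lower bound where \eqref{beta} is used.

\begin{lem}\label{density}
Let $g(j)$ be the number of good scales among $2,4,\dots,2^j$. Then $\limsup_{j\to\infty} g(j)/j>0$.
\end{lem}

\begin{proof}
The running maximum of the sequence $2^{ja}e(2^j)$ changes only at good scales. There it at most doubles, because $e$ is nonincreasing. Hence $2^{ja}e(2^j)\le2^{g(j)}$.

Suppose that $g(j)=o(j)$, and choose $a'\in(2-\beta,a)$. Then $e(r)\le C(1+r)^{-a'}$ for all $r\ge0$, with $C$ depending on $a'$. Since $M_n=\#(\gamma^n\cap B(n))$ and $0<a'<1$, Proposition \ref{kpoint} with $k=1$ gives
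\[
E(M_n)\le1+C\sum_{0<|x|<n}\frac{|x|^{-a'}+(1+n-|x|)^{-a'}}{|x|}\le Cn^{2-a'}.
\]
This contradicts \eqref{beta}, because $2-a'<\beta$.
\end{proof}

\begin{prop}\label{moment}
For each integer $k\ge1$ there is $C_k<\infty$ with the following property. If $R$ is a good scale, $1\le\rho\le R\le n\le\infty$ and $z\in\R^3$, then
\[
E\Big[\Big(\#\big(\gamma^n\cap B(n/2)\cap B(z,\rho)\big)\Big)^k\Big]\le C_k\Big(\Big(\frac\rho R\Big)^b\,m(R)\Big)^k.
\]
\end{prop}

\begin{proof}
Put $\theta=R^ae(R)$. Then $\theta\ge e(1)=\frac56$ and $(\rho/R)^bm(R)=\theta\rho^b$. Since $R$ is good and $e$ is nonincreasing,
\begin{equation}\label{power}
e\big(\lfloor t/(2\kappa)\rfloor\big)\le C\theta\,t^{-a}\qquad(0<t\le R).
\end{equation}
(For $t\ge2\kappa$, round $t/(2\kappa)$ down to a power of two. For $t<2\kappa$, use $\theta\ge\frac56$.)

Take distinct nonzero points $x_1,\dots,x_k$ of $B(n/2)\cap B(z,\rho)$. In the notation of Proposition \ref{kpoint}, let $t_i=1\wedge(\ell_i/\rho)$. Then $\ell_i\ge\rho t_i$, $\ \ell_i\wedge\ell_{i+1}\ge\rho t_it_{i+1}$ and $t_{k+1}\ge\frac12$. So \eqref{power} gives
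\[
\prod_{i=1}^k\frac{e(r_i)}{\ell_i}\le\prod_{i=1}^k\frac{C\theta(\rho t_it_{i+1})^{-a}}{\rho t_i}\le\big(C\theta\rho^{-1-a}\big)^k\prod_{i=1}^kt_i^{-1-2a}.
\]
Because $1+2a<3$, we have, uniformly in $x\in\Z^3$,
\[
\sum_{y\in B(z,\rho)\setminus\{x\}}\Big(1\wedge\frac{|y-x|}{\rho}\Big)^{-1-2a}\le C\rho^3.
\]
Let $N$ be the number of nonzero points of $\gamma^n$ in $B(n/2)\cap B(z,\rho)$. Summing Proposition \ref{kpoint} over $x_k$, then $x_{k-1}$, and so on, we obtain $E\binom Nk\le(C\theta\rho^{b})^k$. The claim follows, since $(N+1)^k\le C_k\big(1+\binom Nk\big)$ and $\theta\rho^b\ge\frac56$.
\end{proof}

\section{Lower bounds on the number of points}
We show that at a good scale $R$ the LERW has at least $c\,m(R)$ points with positive probability. We then raise this probability towards one.

\subsection{Infinite loop-erased random walk}
In this subsection $\gamma=\gamma^\infty$.

\begin{lem}\label{first}
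There is $\delta>0$ such that $E\big[\#(\gamma\cap B(R))\big]\ge\frac12\delta^2m(R)$ for every good scale $R\ge1/\delta$.
\end{lem}

\begin{proof}
Let $\delta\le1/\kappa$ be a negative power of two with $4C_0\delta^{1-a}\le\frac12$, and put $r=\delta R$. By translation invariance and Lemma \ref{wilson},
\[
P(x\in\gamma)=P(0\in\gamma^\infty_{-x})=E\big[P^{-x}(S(T_\gamma)=0)\big].
\]
Sum over $x\in B(r)$, use \eqref{reverse}, and apply optional stopping to $|S(t)|^2-t$. This gives
\begin{equation}\label{mart}
E\big[\#(\gamma\cap B(r))\big]\ge E\big[E^0(\tau_r\wedge T_\gamma^+)\big]=E\big[E^0|S(\tau_r\wedge T_\gamma^+)|^2\big]\ge r^2E\big[\Esc_r(\gamma)\big].
\end{equation}

Let $U$ be the event that $\gamma$ visits $B(2r)$ after leaving $B(R)$. Off $U$ we have $\gamma\cap B(2r)\subset\xi_R(\gamma)$, and so $\Esc_r(\gamma)\ge f_R(\gamma)$. Since $f_R\le f_r$,
\begin{equation}\label{error}
E\big[\Esc_r(\gamma)\big]\ge e(R)-E\big[f_r(\gamma);U\big].
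\end{equation}
Condition on $\xi_r(\gamma)=\eta$, a path in $B(2r)$ with endpoint $v$. By \eqref{decomp}, the rest of $\gamma$ is the loop-erasure of a walk from $v$ conditioned on $T_\eta^+=\infty$. If $U$ occurs, this walk visits $B(2r)$ after leaving $B(R)$. With $q=P^v(\tau_R<T_\eta^+)$, two applications of \eqref{hit} give
\[
P\big(U\mid\xi_r(\gamma)=\eta\big)\le\frac{q\cdot2C_0\delta}{q\,(1-2C_0\delta)}\le4C_0\delta.
\]
As $R$ is good, it follows that
\[
E\big[f_r(\gamma);U\big]\le4C_0\delta\,e(r)\le4C_0\delta^{1-a}e(R)\le\tfrac12e(R).
\]
Now combine \eqref{mart} and \eqref{error}.
\end{proof}

\begin{lem}\label{positive}
There are $p\in(0,1)$, $c_1>0$ and $L_0<\infty$ such that, for all integers $L\ge L_0$ and all good scales $R\ge L$,
\[
P\Big(\xi_{LR}(\gamma)\text{ has at least $c_1m(R)$ points in }B(R)\setminus B(R/L)\Big)\ge p.
\]
\end{lem}

\begin{proof}
Take $L_0\ge1/\delta$. Lemma \ref{first}, Proposition \ref{moment} with $k=2$, and the Paley--Zygmund inequality give $c_1,p>0$ such that
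\[
P\big(\#(\gamma\cap B(R))\ge2c_1m(R)\big)\ge2p.
\]
By Proposition \ref{moment} with $k=1$, the probability that $\#(\gamma\cap B(R/L))\ge c_1m(R)$ is at most $CL^{-b}$. By \eqref{return}, the probability that $\gamma\cap B(R)\not\subset\xi_{LR}(\gamma)$ is at most $C_0/L$. Increase $L_0$ so that these two bounds add up to at most $p$.
\end{proof}

\subsection{From positive probability to high probability}

\begin{prop}\label{tight}
For every $\epsilon>0$ there is $c_\epsilon>0$ such that, for infinitely many good scales $n$,
\[
P\Big(\#\big(\gamma^n\cap B(n/2)\big)\ge c_\epsilon\, m(n)\Big)\ge1-\epsilon.
\]
\end{prop}

\begin{proof}
Let $J$ be a large integer and $L$ a large power of two, to be chosen in terms of $\epsilon$. By Lemma \ref{density}, there is an integer $W$ such that infinitely many of the blocks $\{2^j : iW\le j<(i+1)W\}$ contain more than $5J\log_2L$ good scales. Indeed, if a given $W$ fails, then $\limsup_j g(j)/j\le5J(\log_2L)/W$. So for infinitely many good $n$ there are good scales
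\[
n=R_0>R_1>\dots>R_J\ge\max\{L,2^{-W}n\}\qquad\text{with}\qquad R_{j-1}\ge L^5R_j\quad(1\le j\le J).
\]
Put $c_\epsilon=4^{-W}c_1$ and $t=c_\epsilon m(n)$. Since $e$ is nonincreasing, $t\le c_1m(R_j)$ for every $j$.

For $1\le j\le J$, let $\zeta_j$ be the part of $\gamma^n$ from its last visit to $B(L^3R_j)$ onwards, and define
\begin{align*}
D_j&=\big\{\zeta_j\text{ has fewer than $t$ points in }B(n/2)\big\},\\
F_j&=\big\{\xi_{LR_j}(\gamma^n)\text{ has at least $t$ points in }B(R_j)\setminus B(R_j/L)\big\}.
\end{align*}
The events $D_j$ decrease in $j$, and it suffices to prove $P(D_J)\le\epsilon$. We claim that for all sufficiently large $L$,
\begin{equation}\label{chance}
P\big(F_j^c\mid\zeta_j\big)\le1-p/2.
\end{equation}

Let $\zeta$ be a possible value of $\zeta_j$, with first point $y$. Put $A=\zeta\cup B(n)^c$ and $h(z)=P^z(S(T_A)=y)$. The set $A$ misses $B(L^3R_j-1)$, so $h$ is harmonic in that ball. We have $\{\zeta_j=\zeta\}=\{y\in\gamma^n,\ \gamma_y^n=\zeta\}$, so Lemma \ref{wilson} gives
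\[
P(\zeta_j=\zeta)=P(\gamma_y^n=\zeta)\,h(0).
\]
Now use Lemma \ref{wilson} again, followed by Lemma \ref{compare} with $r=LR_j$, $s=L^2R_j$ and $Y=\{y\}$. Together with Lemma \ref{positive} and \eqref{harnack}, this gives
\[
P\big(F_j^c,\ \zeta_j=\zeta\big)\le P(\gamma_y^n=\zeta)\Big(1+\frac\kappa L\Big)(1-p)\max_{\partial B(L^2R_j)}h\le\Big(1+\frac CL\Big)(1-p)\,P(\zeta_j=\zeta).
\]
This proves \eqref{chance}.

Let $1\le j<J$. By \eqref{return}, the probability that $\gamma^n$ visits $B(L^3R_{j+1})$ after leaving $B(R_j/L)$ is at most $C_0/L$. If there is no such visit, then $\zeta_{j+1}$ contains every point of $\gamma^n$ outside $B(R_j/L)$, so $F_j$ and $D_{j+1}$ cannot both occur. Since $D_j$ is determined by $\zeta_j$,
\[
P(D_{j+1})\le P(D_j\cap F_j^c)+\frac{C_0}L\le\Big(1-\frac p2\Big)P(D_j)+\frac{C_0}L.
\]
Hence $P(D_J)\le(1-p/2)^{J-1}+2C_0/(pL)$, which is at most $\epsilon$ when $J$ and $L$ are large.
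\end{proof}

\section{The Hausdorff dimension of $\K$}
It remains to apply the mass distribution principle to the normalized counting measures
\[
\mu_n=\frac1{m(n)}\sum_{x\in\gamma^n\cap B(n/2)}\delta_{x/n},
\]
where $n$ is a good scale. The measure $\mu_n$ is a function of the set $\LEW_n$ and is supported on it.

\subsection{A uniform bound on $\mu_n$}

\begin{lem}\label{frostman}
Let $0<d<b$ and $\epsilon>0$. There is $C_{d,\epsilon}<\infty$ such that for every good scale $n$, with probability at least $1-\epsilon$,
\begin{equation}\label{uniform}
\mu_n(V)\le C_{d,\epsilon}(\diam V)^d\qquad\text{for all Borel sets $V\subset\R^3$ with }\diam V\ge1/n.
\end{equation}
\end{lem}

\begin{proof}
Fix an integer $k>3/(b-d)$. For $0\le i\le\log_2n$, let ${\cal Q}_i$ be the family of the $8^{i+1}$ closed dyadic cubes of side $2^{-i}$ in $[-1,1]^3$. For $Q\in{\cal Q}_i$, the lattice points of $nQ$ lie in a ball $B(z,n2^{-i})$. Proposition \ref{moment} with $R=n$ therefore gives $E[\mu_n(Q)^k]\le C_k2^{-ibk}$, and
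\[
E\Big[\sum_{i=0}^{\log_2n}\sum_{Q\in{\cal Q}_i}\big(2^{id}\mu_n(Q)\big)^k\Big]\le8C_k\sum_{i\ge0}2^{i(3-k(b-d))}<\infty.
\]
By Markov's inequality, with probability at least $1-\epsilon$ all the numbers $2^{id}\mu_n(Q)$ are bounded by a constant that depends only on $b$, $d$ and $\epsilon$. Given $V$, choose $i$ with $2^{-i-1}<1\wedge\diam V\le2^{-i}$. Then $V$ meets at most $27$ cubes of ${\cal Q}_i$, and \eqref{uniform} follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Fix $0<d<b$ and $\epsilon>0$. By (A) and Skorokhod's representation theorem, we may assume that $\LEW_{2^j}\to\K$ almost surely. For a good scale $n$, let $\Omega_n$ be the event that $\mu_n(\R^3)\ge c_\epsilon$ and \eqref{uniform} holds. By Proposition \ref{tight} and Lemma \ref{frostman}, $P(\Omega_n)\ge1-2\epsilon$ for infinitely many $n$. So, with probability at least $1-2\epsilon$, infinitely many of the events $\Omega_n$ occur.

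Suppose that this happens, and let $V_1,\dots,V_N$ be nonempty open sets that cover $\K$. For all large dyadic $n$, they also cover $\LEW_n$ and have diameters at least $1/n$. Choosing such an $n$ for which $\Omega_n$ occurs, we get
\[
c_\epsilon\le\mu_n(\R^3)\le\sum_{i=1}^N\mu_n(V_i)\le C_{d,\epsilon}\sum_{i=1}^N(\diam V_i)^d.
\]
Since $\K$ is compact, its $d$-dimensional Hausdorff measure can be computed from finite open covers, and is therefore positive. Thus $P(\dimH(\K)\ge d)\ge1-2\epsilon$.

The numbers $\epsilon>0$ and $d<b<\beta$ were arbitrary, so $\dimH(\K)\ge\beta$ almost surely. Together with (C), this proves the theorem.
\end{proof}

\begin{rem}
The proof of the lower bound does not use the existence of the limit in \eqref{beta}. Starting from Kozma's theorem and Lawler's bounds alone, it shows that almost surely
\[
\dimH(\K)\ge\limsup_{n\to\infty}\frac{\log E(M_n)}{\log n}.
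\]
The quoted upper bound {\rm (C)}, on the other hand, does rely on the escape probability estimates of \cite{Shi18}.
\end{rem}

\end{document}
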